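\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The distinguished-root formula]{A short proof of the distinguished-root formula \\ for generalized Calabi-Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a hypersurface in ${\mathbb P}^n$ over a finite field whose degree divides $n+1$, Adolphson and Sperber expressed the nontrivial reciprocal root of least $p$-adic valuation of the zeta function through the analytic continuation of a ratio $F(\Lambda)/F(\Lambda^p)$ of $A$-hypergeometric series. We give a short proof of their theorem, for every prime and with no smoothness hypothesis. The analytic continuation and the formula for the root come from the same fact: the $2\times 2$ minors of a product of $s$ suitably normalized Frobenius matrices are divisible by $p^{s/4}$.
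\end{abstract}
\maketitle

\section{Introduction}

The unit root of an ordinary elliptic curve in the Legendre family is a product of values of the $p$-adic continuation of a ratio of Gauss hypergeometric series (Dwork \cite{D3}). Yu \cite{Y} proved a formula of the same kind for the Dwork family. Adolphson and Sperber \cite[Theorem~1.16]{AS} found one for hypersurfaces in ${\mathbb P}^n$ of any degree $d$ dividing $n+1$. There the relevant root is $q^\mu$ times a unit, where $n+1=d(\mu+1)$. Their theorem allows singular hypersurfaces and all primes $p$.

For $\mu=0$ other approaches are now available. Vlasenko \cite{V} gave an elementary proof of congruences among the coefficients of the powers of a polynomial. Huang, Lian, Yau and Yu \cite{HLYY} related the resulting limits to periods and, by crystalline methods, to the unit roots of smooth hypersurfaces. Beukers and Vlasenko \cite{BV1,BV2} treated singular hypersurfaces as well, for odd $p$, by means of a Cartier operator on rational functions, and they go beyond unit roots in \cite{BV3}. For the theorem in its full generality we know of no proof other than the original one.

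That proof constructs a hypergeometric eigenvector of a dual Frobenius operator and identifies it with the fixed point of a contraction. It then passes to the zeta function through Fredholm determinants on a complex of Banach spaces. To include small primes, it works with an auxiliary series $G$, which must afterwards be compared with $F$. The proof below needs no eigenvector, dual space, differential operator, Fredholm determinant or auxiliary series. We approximate $F$ by Laurent polynomials $F_s$ that are essentially the corner entries of products of Frobenius matrices. These products are nearly of rank one, and this yields congruences from which both halves of the theorem follow. The outside results we use are classical and are listed in Section~2.

To state the results, fix vectors ${\bf a}_j=(a_{0j},\dots,a_{nj})\in{\mathbb N}^{n+1}$, $1\le j\le N$, each with coordinate sum $d\ge2$. Write $\one=(1,\dots,1)$. The two hypotheses of \cite{AS}, in force throughout, are
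\begin{equation}\label{hyp}
n+1=dr\qquad\text{and}\qquad{\bf a}_1+\dots+{\bf a}_r=\one ,
\end{equation}
where $r=\mu+1$ is a positive integer. For $q=p^a$ and $\lambda\in({\mathbb F}_q^\times)^N$, let $X_\lambda\subseteq{\mathbb P}^n$ be the zero locus of $f_\lambda=\sum_j\lambda_jx^{{\bf a}_j}$, let $\hat\lambda$ be the Teichm\"uller lifting of $\lambda$, and put
\[
P_\lambda(t)=\Big(Z(X_\lambda/{\mathbb F}_q,t)\prod_{i=0}^{n-1}(1-q^it)\Big)^{(-1)^n}.
\]

Let $L'$ be the set of $l\in{\mathbb Z}^N$ such that $\sum_jl_j{\bf a}_j=0$, $l_j\le0$ for $j\le r$, and $l_j\ge0$ for $j>r$. The $A$-hypergeometric series in question is
\begin{equation}\label{F}
F(\Lambda)=\sum_{l\in L'}\frac{\prod_{j\le r}(-1)^{l_j}(-l_j)!}{\prod_{j>r}l_j!}\,\Lambda^l .
\end{equation}
For $s\ge0$ define
\[
H_s(\Lambda)=\sum_{\substack{\nu\in{\mathbb N}^N\\ \sum_j\nu_j{\bf a}_j=(p^s-1)\one}}\frac{\Lambda^\nu}{\nu_1!\cdots\nu_N!},
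\qquad
F_s(\Lambda)=\frac{\big((p^s-1)!\big)^r\,H_s(\Lambda)}{(\Lambda_1\cdots\Lambda_r)^{p^s-1}} .
\]
Then $H_1$ is the Hasse invariant $H$ of \cite{AS}; its reduction mod $p$ is written $\bar H$. In the sum defining $H_s$ every $\nu_j$ is at most $p^s-1$. Substituting $\nu_j=p^s-1+l_j$ for $j\le r$ and $\nu_j=l_j$ for $j>r$ therefore gives
\begin{equation}\label{Fs}
F_s(\Lambda)=\sum_{l\in L'}\frac{\prod_{j\le r}\prod_{i=1}^{-l_j}(p^s-i)}{\prod_{j>r}l_j!}\,\Lambda^l .
\end{equation}
So $F_s$ is a polynomial in $\Lambda_1^{-1},\dots,\Lambda_r^{-1},\Lambda_{r+1},\dots,\Lambda_N$ with constant term $1$, and as $s\to\infty$ each of its coefficients tends $p$-adically to the corresponding coefficient of~$F$. We shall prove the following congruences.

\begin{proposition}\label{cong}
The $F_s$ have $p$-integral coefficients, and for $s\ge0$:

{\bf (a)} $F_{s+1}(\Lambda)\equiv F_1(\Lambda)F_s(\Lambda^p)\pmod p$.

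{\bf (b)} $F_{s+2}(\Lambda)F_s(\Lambda^p)\equiv F_{s+1}(\Lambda)F_{s+1}(\Lambda^p)\pmod{p^{s/4}}$.

{\bf (c)} If $\lambda\in({\mathbb F}_q^\times)^N$, $p^s=q^k$ with $k\ge1$, and $N_k$ is the number of zeros of $f_\lambda$ in ${\mathbb F}_{q^k}^{n+1}$, then
\[
(-1)^nq^{-\mu k}N_k\,F_s(\hat\lambda)\equiv F_{2s}(\hat\lambda)\pmod{p^{s/4}} .
\]
\end{proposition}

The theorem involves the two domains
\begin{align*}
{\mathcal D}&=\{\Lambda\in{\mathbb C}_p^N : |\Lambda_j|>1\text{ for }j\le r,\ |\Lambda_j|<1\text{ for }j>r\},\\
{\mathcal D}_+&=\{\Lambda\in{\mathbb C}_p^N : |\Lambda_j|\ge1\text{ for }j\le r,\ |\Lambda_j|\le1\text{ for }j>r,\ |F_1(\Lambda)|=1\}.
\end{align*}
These are the domains of \cite{AS}, since $(p-1)!$ is a unit. As in that paper, a function on ${\mathcal D}_+$ is \emph{analytic} if it is a uniform limit of rational functions defined on ${\mathcal D}_+$. The rational functions we use are homogeneous of degree $0$ when $\Lambda_j$ is given degree $({\bf a}_j,1)$, as is also required there.

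\begin{theorem}[Adolphson--Sperber]\label{main}
Assume \eqref{hyp}.

{\bf (a)} The series $F$ converges and takes unit values on ${\mathcal D}$, one has ${\mathcal D}\subseteq{\mathcal D}_+$, and $F(\Lambda)/F(\Lambda^p)$ is the restriction to ${\mathcal D}$ of an analytic function ${\mathcal F}$ on ${\mathcal D}_+$.

{\bf (b)} Suppose $\lambda\in({\mathbb F}_q^\times)^N$ and $\bar H(\lambda)\ne0$. Then every $\hat\lambda^{p^i}$ lies in ${\mathcal D}_+$, and
\[
\rho_{\min}(\lambda)=q^\mu\prod_{i=0}^{a-1}{\mathcal F}(\hat\lambda^{p^i})
\]
is a simple reciprocal zero of $P_\lambda(t)$ of $q$-ordinal $\mu$. Every other reciprocal zero or pole of $P_\lambda(t)$ has $q$-ordinal greater than $\mu$.
\end{theorem}

Part (b) includes the existence and uniqueness of the root of $q$-ordinal $\mu$, so we do not need to quote these from \cite{AS}.

{\it Example.} Take $q=2$ and $f_\lambda=x_0x_1+x_0^2+x_1^2$, so that $\mu=0$ and $P_\lambda(t)=1+t$. Here $F_s(\hat\lambda)$ is the middle coefficient of $(1+x+x^2)^{2^s-1}$. For $s=1,\dots,4$ it equals $1$, $7$, $393$, $1787607$. The successive ratios, which approximate ${\mathcal F}(\hat\lambda)$, are congruent to $-1$ modulo $8$, $16$, $32$.

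{\it Remark.} Several ingredients are borrowed. The Frobenius matrix and the computation of its trace are Dwork's \cite{D1,D2}. Having rank one modulo the maximal ideal is also what drives the contraction arguments of \cite{D3} and \cite[Section~5]{AS}, and bounding minors column by column is the usual way to estimate Newton polygons \cite{D2}. The digit-sum bound used in Section~6 goes back to Ax \cite{A}. For $\mu=0$, the polynomial $(p^s-1)!\,H_s$ is a $1\times1$ higher Hasse-Witt matrix in the sense of \cite{V} (see also Stienstra \cite{St}). In that case parts (a) and (b) of Proposition~\ref{cong} follow from \cite[Theorem~1]{V}, with a better modulus in (b), and the connection with $F$ is made in \cite{HLYY,BV2}. Our contribution is to read both (b) and (c) off the same $2\times2$ minors, for every $\mu$, with a normalization that lets the simplest splitting function serve for every $p$.

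Section~2 fixes conventions. Section~3 contains the estimates, and Section~4 turns them into the statement about minors. We deduce the analytic continuation in Section~5 and the formula for the root in Section~6.

\section{Notation}

We write ${\mathbb N}=\{0,1,2,\dots\}$ and normalize the valuation on ${\mathbb C}_p$ by $\ord p=1$. For a Laurent polynomial $g$ over ${\mathbb C}_p$, $\ord g$ is the least valuation of a coefficient. We call $g$ \emph{integral} if $\ord g\ge0$, and $g\equiv h\pmod{p^c}$ means $\ord(g-h)\ge c$. For $w\in{\mathbb Z}^{n+1}$ put $\deg w=\sum_iw_i$. For a real function $\chi$ defined at the coordinates of $w$, put
\[
\chi[w]=\frac1d\sum_{i=0}^n\chi(w_i).
\]

Fix $\pi\in{\mathbb C}_p$ with $\pi^{p-1}=-p$ and let
\[
\theta(t)=\exp\big(\pi(t-t^p)\big)=\sum_{k\ge0}\theta_kt^k .
\]
We use four classical facts. For the first two see \cite[Section~4]{D2} or \cite[Chapter~14]{L}.
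\begin{enumerate}
\item[(i)] The Artin-Hasse series ${\rm AH}(t)=\exp\big(\sum_{i\ge0}t^{p^i}/p^i\big)$ lies in ${\mathbb Z}_p[[t]]$.
\item[(ii)] The series $\theta(t)$ converges for $|t|\le1$, and $\zeta=\theta(1)$ is a primitive $p$-th root of unity. If $z\in{\mathbb F}_{p^s}$ has Teichm\"uller lifting $\hat z$ and trace ${\rm tr}(z)\in{\mathbb F}_p$, then $\prod_{i=0}^{s-1}\theta(\hat z^{p^i})=\zeta^{{\rm tr}(z)}$.
\item[(iii)] The zeta function of a variety over a finite field is rational \cite{D1}.
\item[(iv)] (Gauss's extension of Wilson's theorem.) The product of the units of ${\mathbb Z}/p^m{\mathbb Z}$ is $1$ if $p=2$ and $m\ge3$, and is $-1$ otherwise.
\end{enumerate}

For $s\ge0$ define polynomials $\Theta_{s,w}(\Lambda)$, $w\in{\mathbb Z}^{n+1}$, by
\begin{equation}\label{Theta}
\Theta_s(\Lambda,x)=\prod_{j=1}^N\prod_{i=0}^{s-1}\theta\big((\Lambda_jx^{{\bf a}_j})^{p^i}\big)=\sum_w\Theta_{s,w}(\Lambda)\,x^w .
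\end{equation}
Note that $\Theta_{s,w}=0$ unless $w\in{\mathbb N}^{n+1}$ and $d$ divides $\deg w$.

\section{$p$-adic estimates}

For $k\in{\mathbb N}$ let $\sigma(k)$ be the sum of the base $p$ digits of $k$, divided by $p-1$. Legendre's formula says that
\[
\sigma(k)=\frac k{p-1}-\ord k!=\frac k{p-1}-\sum_{i\ge1}\lfloor k/p^i\rfloor .
\]
Put
\[
\varphi(k)=\sigma(k)+\tfrac12\lfloor k/p\rfloor .
\]
Each of $\sigma$ and $\varphi$ is $k/(p-1)$ minus a nonnegative combination of the superadditive functions $\lfloor k/p^i\rfloor$. Hence both are subadditive, vanish at $0$, and are at most $k/(p-1)$. For $\chi=\sigma$ or $\varphi$, call a series $\sum g_kt^k$ \emph{$\chi$-bounded} if $\ord g_k\ge\chi(k)$ for all $k$. By subadditivity, products of $\chi$-bounded series are $\chi$-bounded.

\begin{lemma}\label{theta}
The series $\theta(t)$ is $\varphi$-bounded.
\end{lemma}

\begin{proof}
Since $\pi^p/p=-\pi$, we have
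\[
\theta(t)={\rm AH}(\pi t)\prod_{i\ge2}\exp\big(-(\pi t)^{p^i}/p^i\big).
\]
The first factor is $\varphi$-bounded by (i). In the factor indexed by $i$ only the powers $t^k$ with $k=p^im$ occur, and the coefficient of such a power has valuation
\[
\frac{p^im}{p-1}-im-\ord m!=\sigma(m)+m\sum_{j=0}^{i-1}(p^j-1)\ge\sigma(k)+\tfrac12mp^{i-1}=\varphi(k).\qedhere
\]
\end{proof}

This lemma is a weak form of a known divisibility property of $k!\,\theta_k/\pi^k$, the number of solutions of $g^p=1$ in the symmetric group $S_k$; see \cite{KM}.

\begin{lemma}\label{multi}
For $w\in{\mathbb N}^{n+1}$ we have $\ord\Theta_{1,w}\ge\varphi[w]$, and $\ord\Theta_{s,w}\ge\sigma[w]$ for all $s$.
\end{lemma}

\begin{proof}
Let $g$ be $\chi$-bounded. The coefficient of $x^w$ in $\prod_jg(\Lambda_jx^{{\bf a}_j})$ is a sum of terms $g_{\nu_1}\cdots g_{\nu_N}\Lambda^\nu$ with $\sum_j\nu_j{\bf a}_j=w$. Such a term has valuation at least
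\[
\sum_j\chi(\nu_j)=\frac1d\sum_i\sum_ja_{ij}\chi(\nu_j)\ge\frac1d\sum_i\chi(w_i)=\chi[w].
\]
For the first assertion take $g=\theta$. For the second take $g=\prod_{i<s}\theta(t^{p^i})$, which is $\sigma$-bounded because $\varphi\ge\sigma$ and $\sigma(pk)=\sigma(k)$.
\end{proof}

For $k\ge1$ put $\omega(k)=\sigma(k-1)+\frac14(k-1)$.

\begin{lemma}
For positive integers $u$ and $v$,
\begin{align}
\sigma(p^sv-u)&\ge s+\sigma(v-1)-\sigma(u-1)&&\text{if }u\le p^sv,\label{digit}\\
\varphi(pv-u)&\ge1+\tfrac14(v-1)+\omega(v)-\omega(u)&&\text{if }u\le pv.\label{gain}
\end{align}
\end{lemma}

\begin{proof}
The digits of $p^sv-1$ are those of $v-1$ followed by $s$ copies of $p-1$. So $\sigma(p^sv-1)=s+\sigma(v-1)$, and \eqref{digit} follows from subadditivity. To get \eqref{gain}, take $s=1$ and add one half of the inequality
\[
\lfloor(pv-u)/p\rfloor=v-1-\lfloor(u-1)/p\rfloor\ge(v-1)-\tfrac12(u-1).\qedhere
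\]
\end{proof}

\section{Frobenius matrices}

Let $U$ be the set of $u\in({\mathbb Z}_{>0})^{n+1}$ such that $d$ divides $\deg u$. It contains $\one$, and its other elements have degree at least $n+1+d$. For each $u\in U$ choose $c_u\in{\mathbb C}_p$ whose valuation is the rational number $\omega[u]$. For $s\ge0$ define a matrix indexed by $U\times U$:
\[
M_s(\Lambda)_{uv}=p^{-rs}\,\frac{c_u}{c_v}\,\Theta_{s,\,p^sv-u}(\Lambda).
\]
Each column has only finitely many nonzero entries, so products of such matrices involve only finite sums. The matrix $M_0$ is the identity, and
\begin{equation}\label{product}
M_{s+m}(\Lambda)=M_s(\Lambda)\,M_m(\Lambda^{p^s}).
\end{equation}
Indeed, the identity $\Theta_{s+m}(\Lambda,x)=\Theta_s(\Lambda,x)\Theta_m(\Lambda^{p^s},x^{p^s})$ gives
\[
\Theta_{s+m,\,p^{s+m}v-u}(\Lambda)=\sum_{w\in{\mathbb Z}^{n+1}}\Theta_{s,\,p^sw-u}(\Lambda)\,\Theta_{m,\,p^mv-w}(\Lambda^{p^s}).
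\]
In a nonzero term the first factor forces all $w_i>0$ and the second forces $d\mid\deg w$, so $w\in U$.

\begin{proposition}\label{minors}
The entries of $M_s$ are integral, and $(M_1)_{uv}\equiv0\pmod{p^{1/4}}$ for $v\ne\one$. Every $2\times2$ minor of $M_s$ is $\equiv0\pmod{p^{s/4}}$.
\end{proposition}

\begin{proof}
If $(M_1)_{uv}\ne0$, then $pv-u\in{\mathbb N}^{n+1}$. Use Lemma~\ref{multi}, and then \eqref{gain} in each of the $n+1=dr$ coordinates:
\[
\ord(M_1)_{uv}\ge-r+\omega[u]-\omega[v]+\varphi[pv-u]\ge\frac{\deg v-(n+1)}{4d}.
\]
The right-hand side is $0$ for $v=\one$ and at least $1/4$ otherwise. Of two distinct columns at least one has index different from $\one$, so the $2\times2$ minors of $M_1$ are divisible by $p^{1/4}$. By \eqref{product},
\[
M_s(\Lambda)=M_1(\Lambda)M_1(\Lambda^p)\cdots M_1(\Lambda^{p^{s-1}}).
\]
Thus $M_s$ is integral. By the Cauchy-Binet formula, each of its $2\times2$ minors is a finite sum of products of $s$ such minors, one from each factor.
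\end{proof}

\begin{lemma}\label{corner}
There are units $\kappa_s\in{\mathbb Z}_p$, with $\kappa_m\equiv\kappa_s\pmod{p^s}$ for $m\ge s$, such that
\[
M_s(\Lambda)_{\one\one}=\kappa_s^r\,(\Lambda_1\cdots\Lambda_r)^{p^s-1}F_s(\Lambda).
\]
\end{lemma}

\begin{proof}
The product over $i$ in \eqref{Theta} telescopes:
\[
\Theta_s(\Lambda,x)=\exp\Big(\pi\sum_j\Lambda_jx^{{\bf a}_j}\Big)\exp\Big(-\pi\sum_j\Lambda_j^{p^s}x^{p^s{\bf a}_j}\Big).
\]
Only the constant term of the second factor contributes to the coefficient of $x^{(p^s-1)\one}$. That coefficient is therefore $\pi^{r(p^s-1)}H_s(\Lambda)$, which gives the formula with $\kappa_s=\pi^{p^s-1}/(p^s)!$. Now $\kappa_0=1$, and
\[
\frac{\kappa_s}{\kappa_{s+1}}=\frac{(p^{s+1})!}{(-p)^{p^s}(p^s)!}=(-1)^{p^s}\prod_{0<k<p^{s+1},\ p\nmid k}k
\]
is a unit, congruent to $1$ modulo $p^s$ by (iv).
\end{proof}

\section{Analytic continuation}

\begin{proof}[Proof of Proposition~\ref{cong}(a) and (b)]
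By Proposition~\ref{minors} and Lemma~\ref{corner}, $F_s$ is integral. By \eqref{product} and Proposition~\ref{minors},
\[
M_{s+1}(\Lambda)_{\one\one}\equiv M_1(\Lambda)_{\one\one}\,M_s(\Lambda^p)_{\one\one}\pmod{p^{1/4}}.
\]
So $F_{s+1}(\Lambda)\equiv cF_1(\Lambda)F_s(\Lambda^p)\pmod{p^{1/4}}$ for some $c\in{\mathbb Z}_p$. Both sides have coefficients in ${\mathbb Z}_p$, so the congruence holds modulo $p$. Comparing constant terms gives $c\equiv1\pmod p$, which proves (a).

For (b), put $A=M_1(\Lambda)$, $B=M_s(\Lambda^p)$ and $C=M_1(\Lambda^{p^{s+1}})$. Then
\[
(ABC)_{\one\one}B_{\one\one}-(AB)_{\one\one}(BC)_{\one\one}
=\sum_{u,v}A_{\one u}\big(B_{uv}B_{\one\one}-B_{u\one}B_{\one v}\big)C_{v\one},
\]
and the right-hand side is divisible by $p^{s/4}$ by Proposition~\ref{minors}. By \eqref{product} we have $ABC=M_{s+2}(\Lambda)$, $AB=M_{s+1}(\Lambda)$ and $BC=M_{s+1}(\Lambda^p)$. By Lemma~\ref{corner}, the left-hand side is therefore a monomial times
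\[
(\kappa_{s+2}\kappa_s)^rF_{s+2}(\Lambda)F_s(\Lambda^p)-\kappa_{s+1}^{2r}F_{s+1}(\Lambda)F_{s+1}(\Lambda^p).
\]
The two constants are units that agree modulo $p^s$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
On ${\mathcal D}_+$ we have $|\Lambda^l|\le1$ for all $l\in L'$, so congruences between polynomials in these monomials may be evaluated there. Since $F_1(\Lambda^p)\equiv F_1(\Lambda)^p\pmod p$, the set ${\mathcal D}_+$ is stable under $\Lambda\mapsto\Lambda^p$. By Proposition~\ref{cong}(a) and induction, every $F_s$ takes unit values on ${\mathcal D}_+$. The rational functions
\[
{\mathcal F}_s(\Lambda)=F_{s+1}(\Lambda)/F_s(\Lambda^p)
\]
are thus defined and unit-valued on ${\mathcal D}_+$, and Proposition~\ref{cong}(b) says that ${\mathcal F}_{s+1}\equiv{\mathcal F}_s\pmod{p^{s/4}}$ there. Hence they converge uniformly to a unit-valued analytic function ${\mathcal F}$, and
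\begin{equation}\label{rate}
{\mathcal F}(\Lambda)\equiv{\mathcal F}_s(\Lambda)\pmod{p^{s/4}}\qquad\text{for all }\Lambda\in{\mathcal D}_+ .
\end{equation}

It remains to identify ${\mathcal F}$ on ${\mathcal D}$. The $F_s$ are integral and tend to $F$ coefficientwise by \eqref{Fs}, so $F$ has integral coefficients. At a point $\Lambda\in{\mathcal D}$ we have $|\Lambda^l|\le\delta^{|l_1|+\dots+|l_N|}$ for all $l\in L'$, with some $\delta<1$. Hence $F(\Lambda)$ converges and $F_s(\Lambda)\to F(\Lambda)$. As the constant terms are $1$, both $F(\Lambda)$ and $F_1(\Lambda)$ are units; in particular $\Lambda\in{\mathcal D}_+$. The same applies to $\Lambda^p\in{\mathcal D}$, so ${\mathcal F}(\Lambda)=\lim_s{\mathcal F}_s(\Lambda)=F(\Lambda)/F(\Lambda^p)$.
\end{proof}

\section{Zeta functions}

Fix $\lambda\in({\mathbb F}_q^\times)^N$. For $k\ge1$ write $Q=q^k=p^s$.

\begin{proof}[Proof of Proposition~\ref{cong}(c)]
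Let $T=\{t\in{\mathbb C}_p:t^Q=t\}$ be the set of Teichm\"uller liftings of elements of ${\mathbb F}_Q$. Orthogonality of characters, and (ii) applied to each monomial of $yf_\lambda(x)$, give
\[
QN_k=\sum_{(x,y)\in{\mathbb F}_Q^{n+2}}\zeta^{{\rm tr}(yf_\lambda(x))}
=\sum_w\Theta_{s,w}(\hat\lambda)\sum_{(x,y)\in T^{n+2}}x^wy^{(\deg w)/d}.
\]
Here $w$ runs over the elements of ${\mathbb N}^{n+1}$ of degree divisible by $d$. The expansion is valid, and $\Theta_{s,w}(\hat\lambda)\to0$ as $\deg w\to\infty$, because the coefficients of $\theta$ tend to $0$. The sum $\sum_{t\in T}t^m$ equals $Q$ if $m=0$, equals $Q-1$ if $m$ is a positive multiple of $Q-1$, and vanishes otherwise. Writing $z(u)$ for the number of zero coordinates of $u$, we get
\[
QN_k=Q^{n+2}+\sum_{\substack{0\ne u\in{\mathbb N}^{n+1}\\ d\,\mid\,\deg u}}Q^{z(u)}(Q-1)^{n+2-z(u)}\,\Theta_{s,(Q-1)u}(\hat\lambda).
\]

Put $B=M_s(\hat\lambda)$. The terms with $z(u)=0$ are those with $u\in U$. They add up to $(Q-1)^{n+2}Q^r\Tr B$, where $\Tr B=\sum_{u\in U}B_{uu}$ is convergent and integral. Now suppose $z=z(u)\ge1$. By \eqref{digit} we have $\sigma((Q-1)u_i)\ge s$ whenever $u_i>0$. So by Lemma~\ref{multi} the term indexed by $u$ has valuation at least
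\[
sz+\frac{s(n+1-z)}d=sr+sz\Big(1-\frac1d\Big)\ge sr+\frac s2 .
\]
The term $Q^{n+2}$ also has valuation at least $sr+s/2$. Dividing by $Q^r$, we obtain
\begin{equation}\label{trace}
(-1)^nQ^{-\mu}N_k\equiv\Tr B\pmod{p^{s/2}} .
\end{equation}

We now use the minors a second time. By Proposition~\ref{minors},
\[
B_{\one\one}\Tr B-(B^2)_{\one\one}=\sum_{u\in U}\big(B_{\one\one}B_{uu}-B_{\one u}B_{u\one}\big)\equiv0\pmod{p^{s/4}} .
\]
Since $\hat\lambda_j^{Q-1}=1$ for all $j$, equation \eqref{product} gives $B^2=M_{2s}(\hat\lambda)$, and Lemma~\ref{corner} gives
\[
B_{\one\one}=\kappa_s^rF_s(\hat\lambda),\qquad(B^2)_{\one\one}=\kappa_{2s}^rF_{2s}(\hat\lambda).
\]
The units $\kappa_s$ and $\kappa_{2s}$ agree modulo $p^s$. Hence $F_s(\hat\lambda)\Tr B\equiv F_{2s}(\hat\lambda)\pmod{p^{s/4}}$, and \eqref{trace} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Since $\bar H(\lambda)\ne0$, the value $F_1(\hat\lambda)$ is a unit. So $\hat\lambda$ lies in ${\mathcal D}_+$, and hence so does every $\hat\lambda^{p^i}$. Let $\eta$ be the unit $\prod_{i=0}^{a-1}{\mathcal F}(\hat\lambda^{p^i})$. Using $\hat\lambda^{p^s}=\hat\lambda$ and \eqref{rate}, we have
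\[
\frac{F_{2s}(\hat\lambda)}{F_s(\hat\lambda)}=\prod_{i=0}^{s-1}{\mathcal F}_{2s-1-i}(\hat\lambda^{p^i})\equiv\prod_{i=0}^{s-1}{\mathcal F}(\hat\lambda^{p^i})=\eta^k\pmod{p^{s/4}} .
\]
Proposition~\ref{cong}(c) therefore gives
\begin{equation}\label{count}
(-1)^nq^{-\mu k}N_k\equiv\eta^k\pmod{q^{k/4}}\qquad\text{for all }k\ge1 .
\end{equation}

By (iii) we can write $P_\lambda(t)=\prod_\rho(1-\rho t)^{m_\rho}$, a finite product over distinct $\rho\in{\mathbb C}_p^\times$ with $m_\rho\in{\mathbb Z}$. The definition of $P_\lambda$ gives
\[
N_k=1+(q^k-1)\,{\rm card}\,X_\lambda({\mathbb F}_{q^k})=q^{nk}+(-1)^n(1-q^k)\sum_\rho m_\rho\rho^k .
\]
Since $n>\mu$, it follows from \eqref{count} that
\[
\sum_\rho m_\rho(\rho/q^\mu)^k-\eta^k\longrightarrow0\qquad\text{in ${\mathbb C}_p$ as }k\to\infty .
\]
Collect terms to write the left-hand side as $S_k=\sum_{i=1}^he_i\alpha_i^k$, with distinct $\alpha_i$ and integers $e_i$. Inverting a Vandermonde matrix expresses each $e_i\alpha_i^k$ as a linear combination of $S_k,\dots,S_{k+h-1}$ with coefficients independent of $k$. So $e_i\alpha_i^k\to0$, which forces $e_i=0$ whenever $|\alpha_i|\ge1$. As $|\eta|=1$, this says that $q^\mu\eta$ occurs among the $\rho$ with $m_\rho=1$, and that every other $\rho$ with $m_\rho\ne0$ satisfies $|\rho|<|q^\mu|$.
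\end{proof}

\end{document}
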